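\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lang}{\mathsf{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{tp}}

\title{A Short Proof of the Sliding Window Trichotomy\\ for Visibly Pushdown Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the space needed to test whether a sliding window of variable size belongs to a fixed
visibly pushdown language. Ganardi (STACS 2019) showed that it is constant, logarithmic or linear,
by a reduction to a growth theorem for rational functions. We give a short direct proof that uses no transducers.
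Every window is cut into a bounded number of pieces. Unless linear space is necessary,
each piece has a summary of logarithmic size, and these summaries contain all that an algorithm has to remember.
Apart from standard closure properties, the proof relies only on the classical fact that context-free
languages have polynomial or exponential growth.
\end{abstract}

\section{Introduction}

\paragraph{The sliding window model.}
A sliding window algorithm reads a stream and answers queries about its most recent part, the \emph{window}.
The model goes back to Datar, Gionis, Indyk and Motwani \cite{DGIM02}, and the usual aim is to use far less memory
than a copy of the window would take. In the \emph{fixed-size} model the window consists of the last $n$ symbols.
In the \emph{variable-size} model, which is the subject of this paper, symbols arrive and expire
in an order of operations chosen by an adversary, see \cite{AM04b}.
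The query that we consider is membership in a fixed language.

\paragraph{Regular languages.}
Ganardi, Hucke and Lohrey \cite{GHL16} proved a \emph{space trichotomy}: the optimal space bound for a regular language
is constant, logarithmic or linear. With K\"onig and Mamouras \cite{GHKLM18} they described the three classes.
They also expressed the variable-size space complexity of an arbitrary language through the
Myhill--Nerode classes of the suffixes of the window. A full account is given in \cite{GHLMS25}.

\paragraph{Context-free languages.}
There is no such trichotomy for context-free languages. Ganardi, Je\.z and Lohrey \cite{GJL18} found
examples of complexity $\Theta(n^{1/k})$ for every $k \ge 1$, and deterministic examples of complexity $\Theta(\log^2 n)$.

\paragraph{Visibly pushdown languages.}
In the visibly pushdown automata of Alur and Madhusudan \cite{AM04} the input letter dictates whether the stack
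grows, shrinks or stays as it is. Ganardi \cite{Gan19} proved that their languages satisfy the trichotomy in the variable-size model.
His proof encodes windows by ``flattenings'' and approximates the set of flattenings by a regular language.
It then proves a growth dichotomy for rational functions, using the decomposition theorem of Reutenauer and
Sch\"utzenberger \cite{RS91} and the description of logarithmic space for regular languages.
Finally it transfers the lower bounds back through the approximation. We know of no other proof in the literature.

We prove the same trichotomy (Theorem~\ref{thm:main}) without any of these steps.
The new ingredient is to label a suffix $y$ of the window by the relation ``$xy$ and $x'y$ are Myhill--Nerode equivalent''
on pairs of words $(x,x')$. At the unmatched call letters only finitely many labels occur.
Unless linear space is needed, a factor between two equal labels can be exchanged for any word
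of the same length and syntactic class (Lemma~\ref{lem:loop}). The theorem then follows by counting.

The remaining ingredients come from earlier work, and we include their proofs.
The treatment of descending words (Proposition~\ref{prop:desc}) is that of \cite{Gan19}.
B\'ar\'any, L\"oding and Serre \cite{BLS06} observed that a finite automaton can test two configurations for
equivalence, and used this to select lexicographically least representatives. Both ideas also enter \cite{Gan19},
and we adapt them in Lemma~\ref{lem:type} and Proposition~\ref{prop:blocks}.
The lower bound in Lemma~\ref{lem:loop} is the critical tuple argument of \cite{GHKLM18,Gan19}.
Those two papers also obtain their upper bounds by cutting a run into boundedly many pieces.
We bypass the dichotomy for rational functions and do not reprove it.
Like \cite{Gan19}, we leave the fixed-size model open.

Other work on visibly pushdown languages over streams concerns property testing \cite{FMRS16}
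and sliding window algorithms with constant update time \cite{GJLS22}.

\section{Preliminaries}

Alphabets are finite, $\Sigma^{\le n}$ is the set of words over $\Sigma$ of length at most $n$,
and $\log n$ stands for $\lfloor \log_2 n \rfloor$.
A word over a product of two alphabets is identified with a pair of words of equal length, its two \emph{tracks}.

\paragraph{Congruences.}
Let $L \subseteq \Sigma^*$ and $x^{-1}L = \{ z \mid xz \in L \}$.
The \emph{Myhill--Nerode equivalence} $\sim$ and the \emph{syntactic congruence} $\equiv$ of $L$ are given by
\[
	u \sim v \iff u^{-1}L = v^{-1}L,
	\qquad\qquad
	u \equiv v \iff xu \sim xv \text{ for all } x \in \Sigma^*.
\]
The first is a right congruence, that is, $u \sim v$ implies $uy \sim vy$.
The second refines the first and is compatible with concatenation on both sides.

\paragraph{Growth functions.}
We call $f \colon \N \to \N$ \emph{polynomial} if $f(n) \in O(n^k)$ for some $k$,
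and \emph{exponential} if for some $c > 1$ we have $f(n) \ge c^n$ for all sufficiently large $n$.
The \emph{growth} of $K \subseteq \Sigma^*$ is the function $n \mapsto |K \cap \Sigma^{\le n}|$.

\begin{theorem}[see \cite{BG02,Inc01}]
	\label{thm:growth}
	The growth of a context-free language is polynomial or exponential.
\end{theorem}

\section{Visibly pushdown languages}

Let $\Sigma$ be partitioned into \emph{calls} $\Sigma_c$, \emph{returns} $\Sigma_r$ and \emph{internal letters} $\Sigma_{\mathit{int}}$.
A (deterministic) \emph{visibly pushdown automaton (VPA)} $A$ has a finite state set $Q$, an initial state $q_0$,
a set of final states and a stack alphabet $\Gamma$. Its \emph{configurations} are written $\alpha q$, where $q \in Q$,
$\alpha \in \bot\Gamma^*$ and $\bot \notin \Gamma$ marks the bottom of the stack. It moves as follows.
\begin{itemize}
	\item A call pushes one symbol. This symbol and the next state are functions of the letter and the current state.
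	\item An internal letter leaves the stack alone. The next state is a function of the letter and the current state.
	\item A return pops the top symbol, unless it is $\bot$. The next state is a function of the letter,
	the current state and the top symbol.
\end{itemize}
Let $\Lang(\alpha q)$ be the set of words that lead from $\alpha q$ to a final state.
The languages of the form $\Lang(\bot q_0)$ are the \emph{visibly pushdown languages (VPLs)}.
They are context-free, and the VPLs over a fixed partitioned alphabet are closed under Boolean operations
and concatenation \cite{AM04}.

Calls and returns in a word are matched like opening and closing brackets. We need three sets of words.
\begin{itemize}
	\item The set $W$ of \emph{well-matched} words, in which all calls and returns are matched.
	Each $w \in W$ induces a map $\varphi_w \colon Q \to Q$ such that $w$ leads from $\alpha p$ to $\alpha\,\varphi_w(p)$,
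	whatever $\alpha$ is.
	\item The set $D \supseteq W$ of \emph{descending} words, in which all calls are matched.
	It is closed under taking suffixes, and its words lead from $\bot q_0$ to configurations of the form $\bot q$.
	It is a VPL, because a VPA can keep track of whether its stack is empty: it saves this bit at each call
	and restores it at the matching return.
	\item The set $B = \Sigma_c W$ of \emph{blocks}.
	A block $aw$ leads from $\alpha p$ to a configuration $\alpha \gamma q$, where $\gamma \in \Gamma$ and $q \in Q$
	depend only on $p$, $a$ and $\varphi_w$.
\end{itemize}
Cutting a word in front of each unmatched call shows that $\Sigma^* = D B^*$.

\section{Sliding window algorithms and main result}

A \emph{variable-size sliding window algorithm} for $L \subseteq \Sigma^*$ is a deterministic automaton over
$\Sigma \cup \{\downarrow\}$, possibly infinite, whose states are distinct bit strings.
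The window is empty at the start. A letter of $\Sigma$ is appended to it, and $\downarrow$ deletes its first letter if there is one.
The automaton has to accept exactly when the window lies in $L$.
Its space complexity at $n$ is the greatest length of a state reached on inputs during which the window never has more than $n$ letters.
The least space complexity of such an algorithm is denoted by $V_L(n)$. Storing the window gives $V_L(n) \in O(n)$.

\begin{theorem}[Trichotomy for VPL, \cite{Gan19}]
	\label{thm:main}
	For every visibly pushdown language $L$, the function $V_L(n)$ lies in $O(1)$, $\Theta(\log n)$ or $\Theta(n)$.
\end{theorem}

The third case is stated in \cite{Gan19} as $O(n) \setminus o(n)$, which contains $\Theta(n)$.
If $L$ is empty or equal to $\Sigma^*$ then one state suffices.
From now on we therefore fix a VPA $A$ whose language $L$ is neither. We first collect the parts of the proof.

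\paragraph{Suffix expansions.}
Write $u \approx v$ if $|u| = |v|$ and $s \sim t$ holds whenever $s$ and $t$ are equally long suffixes of $u$ and $v$.
This is the \emph{suffix expansion} of $\sim$ from \cite{Gan19}. It is a right congruence and refines $\sim$. Put
\[
	g(n) = |\Sigma^{\le n}/{\approx}|.
\]
The short proof of the following identity is recalled in the appendix.

\begin{theorem}[\cite{GHKLM18}]
	\label{thm:space}
	$V_L(n) = \log g(n)$.
\end{theorem}

The function $g$ is monotone and $g(n) \ge n+1$. So our task is to show that \emph{if $g$ is not exponential, then it is polynomial}.
We will compare words by exchanging one factor at a time, according to the rule
\begin{equation}
	\label{eq:exchange}
	u \equiv v \ \text{ and } \ uy \approx vy \quad \Longrightarrow \quad xuy \approx xvy.
\end{equation}
Indeed, the first premise takes care of the suffixes that start in $x$, and the second of all others.

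\paragraph{Loops.}
For $y \in \Sigma^*$ define an equivalence relation $\sim_y$ on $\Sigma^*$ by
\[
	x \sim_y x' \iff xy \sim x'y.
\]
A word $u$ is a \emph{loop at $y$} if the relations $\sim_{uy}$ and $\sim_y$ coincide.

\begin{lemma}[Exchanging loops]
	\label{lem:loop}
	Assume that $g$ is not exponential. If $u$ is a loop at $y$, $u \equiv v$ and $|u| = |v|$, then $uy \approx vy$.
\end{lemma}

\begin{proof}
	Since $u$ is a loop at $y$, the statement
	\begin{equation}
		\label{eq:loop}
		x \sim_y x' \iff xw \sim_y x'w \qquad \text{for all } x,x' \in \Sigma^*
	\end{equation}
	holds for $w = u$. It holds for $w = v$ because $u \equiv v$, and hence by induction for all $w \in \{u,v\}^*$.

	Suppose that $uy \not\approx vy$. Then $u$ and $v$ have equally long suffixes $s$ and $t$ with $s \not\sim_y t$.
	For every $w \in \{u,v\}^*$ we get $sw \not\sim_y tw$ from \eqref{eq:loop},
	and so $sw \not\sim tw$ because $\sim$ is a right congruence.
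	Take two different products of $n$ factors from $\{u,v\}$ and look at the last factor in which they differ.
	One product ends in $sw$ and the other in $tw$, for the same $w \in \{u,v\}^*$, so they are not $\approx$-equivalent.
	Thus $g(n|u|) \ge 2^n$ for all $n$. By monotonicity $g$ is exponential, a contradiction.
\end{proof}

\begin{example}
	For $L = a\{a,b\}^*$ the syntactic class of a non-empty word is given by its first letter.
	Hence $u = aa$ is a loop at $y = a$, and $u \equiv v$ for $v = ab$.
	But $uy$ and $vy$ have the inequivalent suffixes $aa$ and $ba$.
	So the lemma recovers the known linear lower bound for this language.
\end{example}

\paragraph{Descending words and blocks.}
So far $L$ could have been any language. The automaton $A$ enters through the next two propositions,
which are proved in Section~\ref{sec:dichotomies}.

\begin{proposition}[\cite{Gan19}]
	\label{prop:desc}
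	If $g$ is not exponential, then $D \cap \Sigma^{\le n}$ meets only polynomially many $\approx$-classes.
\end{proposition}

\begin{proposition}
	\label{prop:blocks}
	\leavevmode
	\begin{enumerate}
		\item[(a)] There are only finitely many relations $\sim_y$ with $y \in B^*$.
		\item[(b)] If $g$ is not exponential, then $B^* \cap \Sigma^{\le n}$ meets only polynomially many $\equiv$-classes.
	\end{enumerate}
\end{proposition}

\section{Reduction to descending words and blocks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	If $g$ is exponential, then $V_L(n) \in \Theta(n)$ by Theorem~\ref{thm:space}. Assume that it is not,
	and let $k$ be the number of relations in Proposition~\ref{prop:blocks}(a).

	\medskip\noindent
	\emph{Factorization.} Every word $w$ can be written as
	\[
		w = d \, w_1 \cdots w_m \qquad \text{with } d \in D, \quad w_1, \dots, w_m \in B^*, \quad m < 2k,
	\]
	where $w_i$ is a loop at $w_{i+1} \cdots w_m$ for odd $i$, and a single block for even $i$.
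	To see this, write $w = d\,b_1 \cdots b_h$ with $d \in D$ and blocks $b_j$, and let $y_j = b_{j+1} \cdots b_h$ for $0 \le j \le h$.
	Start with $j = 0$, and let $j'$ be the largest index such that $\sim_{y_{j'}}$ equals $\sim_{y_j}$.
	The next factor is the possibly empty word $b_{j+1} \cdots b_{j'}$, which is a loop at $y_{j'}$.
	If $j' = h$ we stop. Otherwise we add the factor $b_{j'+1}$ and repeat with $j = j'+1$.
	The relation treated in one round never occurs again, so there are at most $k$ rounds.

	\medskip\noindent
	\emph{Summaries.} The \emph{summary} of $w$ lists
	\begin{enumerate}
		\item[(i)] the $\approx$-class of $d$,
		\item[(ii)] the length and the $\equiv$-class of each $w_i$, and
		\item[(iii)] for each even $i$, the $\approx$-class of the well-matched word that follows the first letter of $w_i$.
	\end{enumerate}
	This list has $O(k)$ entries. For $|w| \le n$ each entry has polynomially many possible values,
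	by Propositions~\ref{prop:desc} and~\ref{prop:blocks}(b).
	So the words in $\Sigma^{\le n}$ have polynomially many summaries.

	\medskip\noindent
	\emph{The summary determines the $\approx$-class.}
	Let $w' = d' w'_1 \cdots w'_m$ have the same summary as $w$.
	Since $\approx$ is a right congruence, (i) gives $w \approx d' w_1 \cdots w_m$.
	Now replace $w_i$ by $w'_i$ for $i = 1, \dots, m$, in this order.
	We have $w_i \equiv w'_i$ by (ii). According to \eqref{eq:exchange}, the $i$-th replacement therefore preserves the $\approx$-class provided that
	\[
		w_i y \approx w'_i y \qquad \text{for } y = w_{i+1} \cdots w_m.
	\]
	For odd $i$ this is Lemma~\ref{lem:loop}.
	For even $i$, equally long proper suffixes of $w_i$ and $w'_i$ are $\sim$-equivalent by (iii), and $w_i \sim w'_i$ by (ii).
	Hence $w_i \approx w'_i$, and again $w_i y \approx w'_i y$. We conclude that $w \approx w'$.

	Thus $g$ is polynomial. As $g(n) \ge n+1$, Theorem~\ref{thm:space} gives $V_L(n) \in \Theta(\log n)$.
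\end{proof}

\section{Dichotomies for descending words and blocks}
\label{sec:dichotomies}

It remains to prove the two propositions. Each of them uses Theorem~\ref{thm:growth} once.

\paragraph{Descending words.}
The quotient $d^{-1}L$ of a descending word lies in the finite set $C = \{ \Lang(\bot q) \mid q \in Q \}$,
which we use as an alphabet.

\begin{proof}[Proof of Proposition~\ref{prop:desc}]
	For $d = a_1 \cdots a_n \in D$ let $\sigma(d) \in C^n$ be the word whose $i$-th letter is $(a_i \cdots a_n)^{-1}L$.
	Then $d \approx d'$ if and only if $\sigma(d) = \sigma(d')$.
	So the function to be bounded is the growth of $\sigma(D)$. It is at most $g$ and hence not exponential.
	By Theorem~\ref{thm:growth} it is enough to show that $\sigma(D)$ is context-free.

	Partition $\Sigma \times C$ according to the first component, and let $D'$ be the VPL of all words over $\Sigma \times C$
	whose first track is descending. Let $E$ consist of the non-empty words $(a_1,c_1) \cdots (a_n,c_n) \in D'$
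	with $c_1 \neq (a_1 \cdots a_n)^{-1}L$. This is a VPL as well: on words of $D'$, a VPA can remember $c_1$,
	run $A$ on the first track, and accept if the state $q$ reached satisfies $\Lang(\bot q) \neq c_1$.
	By the closure properties,
	\[
		D' \setminus \big( (\Sigma \times C)^* E \big) = \{ (d,\sigma(d)) \mid d \in D \}
	\]
	is a VPL. Its projection $\sigma(D)$ to the second track is therefore context-free.
\end{proof}

\paragraph{Products of blocks.}
Let the words $x$ and $x'$ lead from $\bot q_0$ to $\alpha p$ and $\alpha' p'$. The two stacks may differ in height.
The \emph{type} of the pair $(x,x')$ is
\[
	\tp(x,x') = (p,p',R), \qquad \text{where } R = \{ (q,q') \in Q^2 \mid \Lang(\alpha q) = \Lang(\alpha' q') \}.
\]
There are finitely many types, and $x \sim x'$ holds if and only if $(p,p') \in R$.

\begin{lemma}
	\label{lem:type}
	For blocks $b$ and $b'$, the type $\tp(xb,x'b')$ is determined by $\tp(x,x')$, $b$ and $b'$.
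\end{lemma}

\begin{proof}
	The words $xb$ and $x'b'$ lead to configurations with stacks $\alpha\gamma$ and $\alpha'\gamma'$.
	The two states and the symbols $\gamma,\gamma'$ are determined by $p,p',b,b'$.
	It remains to show that $\gamma$, $\gamma'$ and $R$ determine for which states $q,q'$ the configurations
	$\alpha\gamma q$ and $\alpha'\gamma' q'$ accept the same words.

	A word without unmatched returns never inspects the stack on which it is started.
	So whether the two configurations agree on all such words depends only on $q$ and $q'$.
	Every other word has a prefix $wr$ with $w \in W$ and $r \in \Sigma_r$.
	This prefix leads from the two configurations to $\alpha q_1$ and $\alpha' q_1'$,
	where the states $q_1,q_1'$ depend only on $w,r,q,q',\gamma,\gamma'$.
	The two configurations agree on all words with prefix $wr$ if and only if $(q_1,q_1') \in R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
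	Applying Lemma~\ref{lem:type} $h$ times, we obtain for all $u,v \in B^h$:
	\begin{equation}
		\label{eq:type}
		\text{whether } xu \sim x'v \text{ holds depends only on } u,\ v \text{ and } \tp(x,x').
	\end{equation}

	(a) Take $u = v = y$ in \eqref{eq:type}. It shows that $\sim_y$ consists of all pairs whose type lies in a certain set,
	and there are finitely many sets of types.

	(b) Choose words $x_1, \dots, x_e$ such that every type of the form $\tp(x,x)$ equals some $\tp(x_i,x_i)$.
	By \eqref{eq:type}, all $u,v \in B^h$ satisfy
	\begin{equation}
		\label{eq:test}
		u \equiv v \iff x_i u \sim x_i v \text{ for } i = 1, \dots, e.
	\end{equation}
	The $\equiv$-class of a block $aw$ depends only on $a$ and $\varphi_w$.
	So there is a finite set $\Delta \subseteq B$ such that every block is $\equiv$-equivalent to one in $\Delta$,
	and hence every word in $B^h$ to one in $\Delta^h$.
	We regard $\Delta$ as an ordered alphabet, whose words stand for their concatenations in $\Sigma^*$.
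	Let $K \subseteq \Delta^*$ contain, for each $h$, the lexicographically least word of each $\equiv$-class of $\Delta^h$,
	and let $\kappa(h) = |K \cap \Delta^{\le h}|$ be its growth.
	A word in $B^* \cap \Sigma^{\le n}$ has at most $n$ blocks, so these words meet at most $\kappa(n)$ classes.
	We show that $\kappa$ is polynomial.

	First, $K$ is regular. By Lemma~\ref{lem:type} the types are the states of a finite automaton over $\Delta \times \Delta$
	in which the letter $(b,b')$ leads from $\tp(x,x')$ to $\tp(xb,x'b')$.
	Started in $\tp(x_i,x_i)$, it decides on input $(u,v)$ whether $x_i u \sim x_i v$.
	By \eqref{eq:test}, the pairs $(u,v) \in (\Delta \times \Delta)^*$ with $u \equiv v$ and $v <_{\mathrm{lex}} u$
	thus form a regular language. Its projection to the first track is $\Delta^* \setminus K$.

	Second, let $\ell \ge 1$ bound the lengths of $x_1, \dots, x_e$ and of the blocks in $\Delta$.
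	By \eqref{eq:test}, a word $u \in K \cap \Delta^h$ is determined by $h$ and the $\sim$-classes of
	$x_1u, \dots, x_eu \in \Sigma^{\le \ell(h+1)}$. Since $\approx$ refines $\sim$, we get
	\[
		\kappa(h) \le (h+1) \cdot g\big(\ell(h+1)\big)^e.
	\]
	If $\kappa$ were exponential, the monotone function $g$ would be exponential too.
	Hence $\kappa$ is polynomial by Theorem~\ref{thm:growth}.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:space}}

We follow \cite{GHKLM18}. The $\approx$-class of the window determines whether the window lies in $L$,
and it determines the $\approx$-class after appending or deleting a letter.
So the classes can serve as the states of an algorithm.
List them by increasing length of their words, and encode the $i$-th class by the $i$-th bit string
in length-lexicographic order, which has length $\log i$. This gives $V_L(n) \le \log g(n)$.

Conversely, suppose that some algorithm reaches the same state on $u,v \in \Sigma^{\le n}$, where $j = |v| - |u| \ge 0$.
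Continue both inputs with $z {\downarrow}^{|v|}$ for an arbitrary $z \in \Sigma^*$.
One window is then $z$, and the other is $z$ without its first $j$ letters (or $\eps$, if $|z| < j$).
So deleting $j$ initial letters never affects membership in $L$.
If $j > 0$, repeating this shows that $z \in L$ if and only if $\eps \in L$, contrary to $\emptyset \neq L \neq \Sigma^*$.
Hence $|u| = |v|$. The continuations ${\downarrow}^i z$ now show that equally long suffixes of $u$ and $v$ are $\sim$-equivalent,
so $u \approx v$. The algorithm therefore reaches at least $g(n)$ states on $\Sigma^{\le n}$,
and one of them has length at least $\log g(n)$. \qed

\end{document}
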